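\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tH}{\tilde H}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\emph{Step #1.}}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Var}{Var}

\title[Hypocoercivity threshold for fractional Fokker--Planck]
{The Hypocoercivity Threshold for the\\ Fractional Fokker--Planck Equation with Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
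The subject of this article is the kinetic Fokker--Planck equation with fractional diffusion and a confining potential,
\[
\partial_tf+v\cdot\nabla_xf-\nabla V\cdot\nabla_vf=\Delta_v^{\alpha/2}f+\nu\divg_v(vf),
\]
together with its homogeneous counterpart $\partial_tf=\Delta^{\alpha/2}f+\divg(Ef)$. Their steady states $F$ are in general not explicit. We determine when the semigroup converges exponentially in the natural space $L^2(F^{-1})$.

For a central potential growing like $|x|^\gamma$ with $\gamma>2$, the kinetic equation is hypocoercive if and only if $\alpha\gamma>2(d-1)$. Above this threshold we obtain matching upper and lower bounds on $F$ in the whole phase space, and exponential convergence in uniform relative error. At and below it there is no uniform decay at all. For the harmonic potential, hypocoercivity holds exactly in the underdamped regime.

For the homogeneous equation with a force of linear growth, we give a necessary and sufficient condition on the flow of $E$ at infinity. It shows that uniform convexity of the potential does not imply a spectral gap when $\alpha<2$.
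\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the equations and earlier work}

Let $d\geq1$ and $\alpha\in(0,2)$, and let $I=\Delta^{\alpha/2}$ be the fractional Laplacian,
\[
Ig(v)=\mathrm{p.v.}\int_{\R^d}\big(g(v+u)-g(v)\big)\,\kappa_\alpha(u)\dd u,\qquad \kappa_\alpha(u)=\frac{c_{\alpha,d}}{|u|^{d+\alpha}}.
\]
A particle driven by a stable noise and confined by a force $-E$ is described, when inertia is neglected, by the homogeneous equation
\begin{equation}\label{FFP}\tag{FFP}
\partial_tf=If+\divg(Ef),\qquad x\in\R^d.
\end{equation}
With inertia, a friction $\nu>0$ and $E=\nabla V$, it is described by the kinetic equation
\begin{equation}\label{KFFP}\tag{KFFP}
\partial_tf+v\cdot\nabla_xf-E(x)\cdot\nabla_vf=If+\nu\divg_v(vf),\qquad (x,v)\in\R^{2d},
\end{equation}
where $I$ acts on $v$ only.

When $\alpha=2$ and $E=\nabla V$, the steady state $F$ is a Gibbs measure and the long time behavior is studied in $L^2(F^{-1})$. The homogeneous equation has a spectral gap as soon as $V$ is uniformly convex \cite{BGL}. The kinetic equation converges exponentially for all potentials of the type $\wt x^\gamma$ with $\gamma\geq1$, in any dimension and for any friction. This is the basic example of hypocoercivity \cite{HN,Vi,DMS}. When $\alpha<2$, the dynamics is not reversible and there is no formula for $F$ unless $E$ is linear. The space in which one wants to work is then itself unknown.

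For \eqref{FFP}, the entropy method was initiated by Biler and Karch \cite{BK} and by Gentil and Imbert \cite{GI}, who proved the spectral gap for $E(x)=x$. Wang \cite{Wa} treated forces whose derivative is positive and sufficiently pinched at every point. For general forces, Lafleche \cite{La}, extending work of Tristani \cite{Tr}, constructed $F$ and obtained rates in Lebesgue spaces with small polynomial weights. These rates are exponential when the confinement is at least linear. See also \cite{Po}. In the spaces weighted by $F$, the entropy computation of \cite[Section 6.1]{La} gives no rate.

For \eqref{KFFP}, hypocoercivity is known without a potential, on the torus \cite{AHHT} and, with algebraic rates, in the whole space \cite{BDL}. With a potential, Bao and Wang proved exponential ergodicity by coupling \cite{BW1}. They also proved exponential decay in $L^2$ for a modified equation, whose drift is designed to make the steady state explicit \cite{BW2}. For non-reversible processes, exponential ergodicity does not imply a gap in $L^2$ \cite{KM}. To our knowledge, the hypocoercivity of \eqref{KFFP} itself, and the size of its steady state, were not known for any anharmonic potential.

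\subsection{Main results}

We write $\wt x=(1+|x|^2)^{1/2}$, $a\lesssim b$ if $a\leq Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Both equations are written $\partial_tf=\Lambda f$, and $z$ stands for $x$ or $(x,v)$. Under each set of hypotheses below there is a unique steady state $F$ of mass one, and $F>0$ (Proposition~\ref{p:steady}). We identify $F$ with the measure $F\dd z$, and inequalities between densities hold almost everywhere. Let
\[
\Theta(t):=\sup\Big\{\|e^{t\Lambda}f\|_{L^2(F^{-1})}:\ \int f=0,\ \int\frac{f^2}F=1\Big\}\leq1 .
\]
Since $\Theta$ is submultiplicative, either $\Theta(t)\leq Ce^{-\lambda t}$ with $\lambda>0$, or $\Theta\equiv1$. In the first case we say that the equation \emph{has a gap}. For \eqref{KFFP} this is the usual meaning of hypocoercivity.

We also consider a stronger property: there are $C,\lambda>0$ such that, for all $p\in(1,\infty]$ and all solutions of mass one,
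\begin{equation}\label{e:cv}
\Big\|\frac{f(t)}F-1\Big\|_{L^p(F)}\leq Ce^{-\lambda(1-1/p)t}\,\Big\|\frac{f^{\rm in}}F-1\Big\|_{L^p(F)}.
\end{equation}

\medskip\noindent\textbf{Hypotheses on $V$.} The potential is smooth, $V\geq1$, and for some $\gamma>2$ and $\eps_0\in(0,1]$ the force $E=\nabla V$ satisfies
\begin{equation}\label{h:V}
V\simeq\wt x^\gamma,\qquad |x\cdot E-\gamma V|\lesssim\wt x^{\gamma-\eps_0},\qquad x\wedge E=0 .
\end{equation}
This includes the force $\wt x^{\gamma-2}x$ of \cite{La} and non-convex potentials such as $|x|^4-|x|^2+2$. The last condition is empty when $d=1$. We define the energy, the angular momentum and a regularized impact parameter by
\[
H=\frac{|v|^2}2+V(x),\qquad \ell=|x\wedge v|=\big(|x|^2|v|^2-(x\cdot v)^2\big)^{1/2},\qquad \rho=\Big(1+\frac{\ell^2}H\Big)^{1/2},
\]
and we set
\begin{equation}\label{e:w}
\beta=\frac{\alpha\gamma}2,\qquad j=\frac{d+\alpha}2+\frac1\gamma,\qquad k=d-1+\beta,\qquad w=H^{-j}\rho^{-k}.
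\end{equation}

\begin{theorem}\label{t:kin}
Let $d\geq1$, $\alpha\in(0,2)$, $\nu>0$, and assume \eqref{h:V}. Then \eqref{KFFP} has a gap if and only if
\[
\alpha\gamma>2(d-1).
\]
More precisely:
\begin{enumerate}
\item[(i)] If $\alpha\gamma>2(d-1)$, then $F\simeq w$ on $\R^{2d}$ and \eqref{e:cv} holds.
\item[(ii)] If $\alpha\gamma\leq2(d-1)$, then $\Theta\equiv1$. One still has $F\gtrsim w$, but $F/w$ is unbounded.
\end{enumerate}
\end{theorem}

No such threshold exists for $\alpha=2$. In dimension three with Cauchy noise, the potential $\wt x^\gamma$ gives a gap for $\gamma>4$ and none for $2<\gamma\leq4$. The threshold is invisible in the weighted $L^1$ spaces of Harris's theorem, where convergence is exponential for all $\gamma>2$. By interpolation and linearization, $\Theta\equiv1$ also rules out any uniform decay of the norms in \eqref{e:cv} or of the relative entropy.

For the harmonic potential, it is the friction that decides.

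\begin{theorem}\label{t:harm}
Let $d\geq1$, $\alpha\in(0,2)$ and $V=1+|x|^2/2$. Then \eqref{KFFP} has a gap if and only if $\nu<2$.
\end{theorem}

We finally consider \eqref{FFP} with a force of linear growth, which is the borderline case for exponential convergence in \cite{La}.

\medskip\noindent\textbf{Hypotheses on $E$.} The field $E$ is $C^3$, $\nabla E$ is bounded, and
\begin{equation}\label{h:E}
\liminf_{|x|\to\infty}\frac{E\cdot x}{|x|^2}>0,\qquad\lim_{|x|\to\infty}\big(|\nabla^2E|+|\nabla^3E|\big)=0 .
\end{equation}
Let $\phi_t$ be the flow of $\dot x=E(x)$, and define
\[
Q_t(x)=\det\nabla\phi_t(x)\,\frac{\wt x^{d+\alpha}}{\wt{\phi_t(x)}^{d+\alpha}},\qquad
\Gamma(h)(x)=\int\big(h(x+u)-h(x)\big)^2\kappa_\alpha(u)\dd u .
\]

\begin{theorem}\label{t:hom}
Under these hypotheses, the following are equivalent.
\begin{enumerate}
\item[(a)] Equation \eqref{FFP} has a gap.
\item[(b)] The Poincar\'e inequality $\Var_F(h)\lesssim\int\Gamma(h)F$ holds for all bounded $h$.
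\item[(c)] Estimate \eqref{e:cv} holds.
\item[(d)] $F\simeq\wt x^{-d-\alpha}$.
\item[(e)] There is $T>0$ such that $\limsup_{|x|\to\infty}Q_T(x)<1$.
\end{enumerate}
\end{theorem}

In contrast with \cite{GI,Wa}, only the behavior of $E$ at infinity matters. If $E(x)=\mathsf Mx$ for large $x$, the upper limit in (e) equals $e^{T\operatorname{tr}\mathsf M}\|e^{-T\mathsf M}\|^{d+\alpha}$, so (e) reads
\[
\operatorname{tr}\mathsf M<(d+\alpha)\min\operatorname{Re}\operatorname{spec}\mathsf M .
\]
Hence the uniformly convex potential $\frac12(x_1^2+\lambda x_2^2)$ on $\R^2$ gives no gap when $\lambda\geq1+\alpha$. Fractional Poincar\'e inequalities for explicit measures were studied in \cite{MRS,WW}, and the role of the exponent $d+\alpha$ in (b) appears in \cite{WW}.

\medskip
The three theorems express one principle. There is a gap when a particle found far away has, with probability bounded below, been thrown there \emph{recently}. In the setting of Theorem~\ref{t:kin}, friction shrinks the amplitude and the impact parameter of a fast orbit by the same factor. A thin family of almost radial orbits is therefore fed by older jumps, onto orbits $\lambda$ times larger in both respects. These jumps occur at a rate proportional to $\lambda^{-\beta}\lambda^{d-1}$, so the recent ones dominate exactly when $\beta>d-1$.

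Section~\ref{s:pre} contains the tools common to both equations, and Section~\ref{s:hom} proves Theorem~\ref{t:hom}. Section~\ref{s:ineq} establishes the main inequalities for the kinetic equation. The two parts of Theorem~\ref{t:kin} are proved in Sections~\ref{s:pos} and~\ref{s:neg}, and Theorem~\ref{t:harm} in Section~\ref{s:harm}.

\section{Preliminary results}\label{s:pre}

\subsection{Representation of the semigroup}

In all cases $\Lambda f=If-\divg(Uf)$ and $\Lambda^*=I+U\cdot\nabla$, with $U=-E$ or $U=(v,-E-\nu v)$. Note that $\divg U$ is bounded. Let $L$ be the stable process generated by $I$, which acts only on the velocity in the kinetic case. Consider
\[
\mathrm dZ_t=U(Z_t)\dd t+\mathrm dL_t,\qquad \mathrm dY_t=-U(Y_t)\dd t+\mathrm dL_t .
\]
These equations are solved path by path. On a bounded time interval, the solutions are bounded in terms of the starting point and of $\sup|L|$. In the kinetic case, this follows from Gr\"onwall's lemma for $H(Z_t-L_t)$ and $H(Y_t-L_t)$, since $|E|\lesssim V$.

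Let $P_t(z,\cdot)$ be the law of $Z_t$ when $Z_0=z$. The semigroup $e^{t\Lambda}$ is the adjoint of $P_t$. The map $Z_0\mapsto Z_t$ is a diffeomorphism, and by time reversal of $L$ its inverse has the law of $Y_0\mapsto Y_t$. A change of variables gives
\begin{equation}\label{e:FK}
e^{t\Lambda}f(z)=\EE_z\big[D_tf(Y_t)\big],\qquad D_t=\exp\Big(-\int_0^t\divg U(Y_s)\dd s\Big).
\end{equation}
For $g$ bounded and $C^2$, It\^o's formula shows that $D_tg(Y_t)-\int_0^tD_s\Lambda g(Y_s)\dd s$ and $g(Z_t)-\int_0^t\Lambda^*g(Z_s)\dd s$ are local martingales.

We use the splitting of \cite[Section 4.3]{La}. For a radius $R_0>0$, let
\[
\kappa^c=\min(\kappa_\alpha,c_{\alpha,d}R_0^{-d-\alpha}),\qquad \cA f=\kappa^c*f,\qquad\cB=\Lambda-\cA,
\]
where the convolution is in the variable on which $I$ acts. Then $\|\kappa^c\|_{L^1}=CR_0^{-\alpha}$. Accordingly $L=L^0+L^1$, where $L^1$ is a compound Poisson process with jump measure $\kappa^c$, independent of $L^0$. The positive semigroup $e^{t\cB}$ is given by \eqref{e:FK} with $L^0$ in place of $L$ and an extra factor $\exp(-t\|\kappa^c\|_{L^1})$. Duhamel's formula gives, for $f\geq0$,
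\begin{equation}\label{e:duh}
e^{t\Lambda}f\geq\int_0^te^{s\cB}\cA\,e^{(t-s)\Lambda}f\dd s .
\end{equation}
If $g\in C^2$ and both $g$ and $\cB g$ are bounded, then
\begin{equation}\label{e:dyn}
e^{t\cB}g-g=\int_0^te^{s\cB}\cB g\dd s .
\end{equation}
In particular, for a bounded positive weight $m\in C^2$,
\begin{equation}\label{e:prop}
|\cB m|\lesssim m\quad\Longrightarrow\quad e^{t\cB}m\simeq m\ \text{ for }t\in[0,1].
\end{equation}
We take $R_0=1$ unless stated otherwise.

\subsection{Local gain of positivity and integrability}

\begin{lem}\label{l:loc}
Let $K$ be compact.
\begin{enumerate}
\item[(i)] There is $c>0$ such that $P_t(z,\cdot)\geq c\one_K$ for all $z\in K$ and $t\in[1,3]$.
\item[(ii)] $P_t(z,\cdot)$ has a density for $t>0$. For each $\eps>0$ there is $C$ such that $e^\Lambda f\leq C\|f\|_{L^1}+\eps\sup f$ on $K$ for all $f\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:loc}]
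We treat the kinetic case with any $\nu\in\R$. This covers $Y$, after changing $v$ into $-v$. For \eqref{FFP} the same argument works with one jump instead of two, because $Z_t$ is then the image of that jump under a diffeomorphism with Jacobian $\simeq1$.

\step{1. Two jumps} Suppose that $E$ is smooth, bounded and Lipschitz. Let $t_1<t_2$ be the first two jump times of $L^1$, and let $\xi_1,\xi_2$ be the jumps. They are independent of each other and of everything else, with density $\kappa^c/\|\kappa^c\|_{L^1}$. Write $Z=(X,\dot X)$ and $e_\nu(s)=\int_0^se^{-\nu u}\dd u$. For $t_1\leq s\leq t_2$,
\begin{equation}\label{e:pos}
\begin{split}
X_s=X_{t_1}+e_\nu(s-t_1)(\dot X_{t_1-}+\xi_1)&+\int_{t_1}^se^{-\nu(s-u)}(L^0_u-L^0_{t_1})\dd u\\
&-\int_{t_1}^se_\nu(s-u)E(X_u)\dd u .
\end{split}
\end{equation}
If $t_2\leq\tau$ with $\tau$ small, the map $\xi_1\mapsto X_{t_2}/e_\nu(t_2-t_1)$ is the identity plus a $\frac12$-Lipschitz map. The jump $\xi_2$ translates $\dot X_{t_2}$, and the flow after $t_2$ has constant Jacobian. So for $t_2\leq t\leq3$, the map $(\xi_1,\xi_2)\mapsto Z_t$ is a diffeomorphism of $\R^{2d}$ with Jacobian $\simeq(t_2-t_1)^d$.

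\step{2. Proof of (ii)} Fix $t\in(0,1]$. Outside an event of probability $\eps$, the trajectories issued from $K$ stay in a fixed compact set, so we may modify $E$ as in Step~1. If $R_0$ and then $\delta$ are small, we have $t_2\leq\min(\tau,t)$ and $t_2-t_1\geq\delta$ outside another event of probability $\eps$. Thus, uniformly for starting points in $K$, the laws of $Z_t$ and $Y_t$ are at most a bounded density plus a measure of mass $2\eps$. With \eqref{e:FK}, this proves (ii).

\step{3. Proof of (i)} Choose a ball $B_R\supset K$ such that $P_s(z,B_R)\geq\frac12$ for $z\in K$ and $s\leq3$. It suffices to find $\tau\leq1$ such that $P_\tau(z,\cdot)\gtrsim\one_{B_R}$ for $z\in B_R$.

Fix $M$ such that the event $\sup_{[0,1]}|L^0|\leq M$ has positive probability. On this event, trajectories driven by $L^0$ that start or end in $B_R$ stay in some ball $B_{R'}$. Modify $E$ outside $\{|x|\leq R'+1\}$ as in Step~1. Require also that $L^1$ has exactly two jumps before $\tau$, with $t_1\leq\tau/3$ and $t_2\geq2\tau/3$.

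By Step~1, each point of $B_R$ is reached at time $\tau$ for a unique pair $(\xi_1,\xi_2)$. For this pair, $Z_{t_1-}$ and $Z_{t_2}$ lie in $B_{R'}$. By \eqref{e:pos}, $|\xi_1|+|\xi_2|\lesssim1/\tau$, and $X_s$ stays within $O(\tau)$ of the segment $[X_{t_1},X_{t_2}]$. For small $\tau$, the trajectory therefore solves the unmodified equation. Since $\kappa^c$ is bounded below on bounded sets, the claim follows.
\end{proof}

\subsection{The steady state}

Under \eqref{h:V}, we set
\[
\tH=\frac12\Big|v+\frac{2\nu}{\gamma+2}x\Big|^2+V\simeq H,\qquad\mu=\frac{2\nu\gamma}{\gamma+2},\qquad\omega=\frac12-\frac1\gamma,\qquad\omega_0=\min\Big(\omega,\frac{\eps_0}\gamma\Big).
\]
A direct computation gives $U\cdot\nabla\tH=-\frac\mu2|v|^2-\frac\mu\gamma\,x\cdot E+O(|x||v|)$. Since $|x|\lesssim H^{1/\gamma}$ and $x\wedge E=0$, we get
\begin{equation}\label{e:drift}
U\cdot\nabla\log\tH=-\mu+O(\tH^{-\omega_0}),\qquad U\cdot\nabla\ell^2=-2\nu\ell^2,\qquad\mu\Big(\frac12+\frac1\gamma\Big)=\nu .
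\end{equation}

\begin{prop}\label{p:steady}
In the setting of each of the three theorems, there is a unique invariant probability measure, and it has a positive density $F$. In the settings of Theorems~\ref{t:kin} and~\ref{t:hom}, $e^{t\Lambda}f\to F$ in $L^1$ for every probability density $f$. Under \eqref{h:V},
\begin{equation}\label{e:mom}
\int H^aF<\infty\qquad\text{for all }a<\alpha/2 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:steady}]
As in \cite[Section 7]{La}, we use Harris's theorem \cite{HM2}. Suppose that $\Lambda^*m\leq C-cm$ for some $m\geq1$, and that on each sublevel set of $m$ the kernel $P_1$ is bounded below by a nonzero measure. The theorem then gives a unique invariant probability measure, which integrates $m$, and exponential convergence in the total variation norm weighted by $m$.

We take $m=\wt x^{2a}$ for \eqref{FFP} and $m=\tH^a$ under \eqref{h:V}, with $0<a<\alpha/2$. Then $Im$ is bounded, and the hypotheses follow from \eqref{h:E} or \eqref{e:drift}, and from Lemma~\ref{l:loc}(i). In the harmonic case the drift is linear and stable, and the invariant law is written down in Section~\ref{s:harm}. Lemma~\ref{l:loc} gives the positive density.
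\end{proof}

Applying It\^o's formula to the stationary process and localizing, we obtain the following rule. If $g$ is bounded and $C^2$, and $G_1,G_2\geq0$, then
\begin{equation}\label{e:stat}
\Lambda^*g\leq G_1-G_2\quad\Longrightarrow\quad\int G_2F\leq\int G_1F .
\end{equation}
In particular, $\int(\Lambda^*g)F=0$ if $\Lambda^*g$ is bounded.

\subsection{Criteria for a gap}

\begin{prop}\label{p:barrier}
In the setting of Theorem~\ref{t:kin} or~\ref{t:hom}, let $W>0$ be bounded and $C^2$, with $\Lambda W\leq0$ outside a compact set $K$. Then $F\lesssim W$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:barrier}]
Let $f_0\in C_c$ be a probability density, define $f_t$ by \eqref{e:FK}, and set $N(t)=\sup_{s\leq t}\sup f_s/W$. This is finite because $\Lambda W\leq CW$ everywhere. Stop $Y$ when it first enters $K$. Until that time $D_sW(Y_s)$ is a supermartingale, so the Markov property gives
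\[
N(t)\leq\max\Big(N(0),\ \sup_{s\leq t}\sup_Kf_s/W\Big).
\]
Lemma~\ref{l:loc}(ii) with $\eps=\inf_KW/(2\sup W)$ gives $f_s/W\leq C+N(t)/2$ on $K$ for $1\leq s\leq t$. Hence $N(t)\leq\max(N(1),2C)$, and we let $t\to\infty$.
\end{proof}

The next statement is Doeblin's argument for the time-reversed process.

\begin{prop}\label{p:doeblin}
If $P_T(z,\cdot)\geq cF$ for some $T,c>0$ and all $z\in B_1$, then \eqref{e:cv} holds.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:doeblin}]
Let $h_t=e^{t\Lambda}(hF)/F$. If $0\leq h\leq1$, the hypothesis applied to $h$ and $1-h$ gives
\[
c\int_{B_1}hF\leq h_T\leq1-c\int_{B_1}(1-h)F .
\]
So the oscillation of $h_t$, which is nonincreasing, is multiplied by at most $1-cF(B_1)$ in each time $T$. The operator $h\mapsto h_t-\int hF$ therefore has norm at most $Ce^{-\lambda t}$ on $L^\infty$. Its norm on $L^1(F)$ is at most $2$. The Riesz--Thorin theorem concludes.
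\end{proof}

In the other direction, $\Theta(T)$ is the norm of $P_T$ on the functions of mean zero in $L^2(F)$. Also $\|h-P_Th\|_{L^2(F)}\leq T\|\Lambda^*h\|_{L^2(F)}$. So a gap implies
\begin{equation}\label{e:nec}
\Var_F(h)\lesssim\int|\Lambda^*h|^2F
\end{equation}
for all $h\in C^2$ such that $h$ and $\Lambda^*h$ are bounded.

\section{Spectral gap for the homogeneous equation}\label{s:hom}

Under the hypotheses on $E$, we have $Q_t=\exp\int_0^tq\circ\phi_s\dd s$, where
\[
q=\divg E-(d+\alpha)\frac{E\cdot x}{\wt x^2}.
\]
The function $q$ is bounded, and $\nabla q$ and $\nabla^2q$ vanish at infinity. For $t$ in a bounded interval, $\nabla\phi_{\pm t}$ and $\nabla^2\phi_{\pm t}$ are bounded and $\wt{\phi_{\pm t}(x)}\simeq\wt x$.

\begin{proof}[Proof of Theorem~\ref{t:hom}]
We start with a lower bound. Let $w_0=\wt x^{-d-\alpha}$. For $x\in B_1$ and $t\in[1,2]$, Lemma~\ref{l:loc} gives $\cA P_t(x,\cdot)\gtrsim w_0$. Since $|\cB w_0|\lesssim w_0$, \eqref{e:duh} and \eqref{e:prop} yield
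\begin{equation}\label{e:low0}
P_2(x,\cdot)\gtrsim w_0\quad(x\in B_1),\qquad\text{and hence}\qquad F\gtrsim w_0 .
\end{equation}

\step{1. (e) implies (d)} Let $g=\int_0^T(1-t/T)\,q\circ\phi_t\dd t$. It is bounded, $\nabla g$ and $\nabla^2g$ vanish at infinity, and $E\cdot\nabla g=-q+T^{-1}\log Q_T$. For $N\geq1$, let $W=e^g\wt{x/N}^{-d-\alpha}$. As $|x|\to\infty$,
\[
\divg(EW)=\big(T^{-1}\log Q_T+o(1)\big)W .
\]
To bound $IW(x)$ from above, fix $r>0$ and split the integral into three parts.
\begin{itemize}
\item The part $|u|\leq r$ is $o(W)$, because $\nabla^2W=o(W)$.
\item The part $|u|>r$, $|x+u|\geq|x|/2$ is at most $Cr^{-\alpha}W$.
\item The part $|x+u|<|x|/2$ is at most $C|x|^{-d-\alpha}\int W\leq CN^{-\alpha}W$ for $|x|\geq N$.
\end{itemize}
As $r$ is arbitrary, $\limsup IW/W\leq CN^{-\alpha}$. For $N$ large, Proposition~\ref{p:barrier} applies, and (d) follows with \eqref{e:low0}.

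\step{2. (d) implies (a), (b) and (c)} By \eqref{e:low0} and Proposition~\ref{p:doeblin}, we get (c), hence (a). For $x\in B_1$ we have $F(y)\lesssim\kappa_\alpha(y-x)$. So
\[
\Var_F(h)\leq\int\big(h(y)-h(x)\big)^2F(y)\dd y\lesssim\Gamma(h)(x).
\]
Integrating against $F(x)$ on $B_1$ gives (b).

\step{3. Each of (a) and (b) bounds $F$ on average} We claim that
\begin{equation}\label{e:avg}
F(B(y,1))\lesssim\wt y^{-d-\alpha}.
\end{equation}
Let $\zeta$ be smooth with $\one_{B_1}\leq\zeta\leq\one_{B_2}$, and let $r\geq1$. Set $h=\zeta((\cdot-y)/r)$ and $h_t=h\circ\phi_t$, so that $(\partial_t+\Lambda^*)h_t=Ih_t$. If $\Theta(T)<1$ and $Z$ is stationary, the correlation between $h(Z_0)$ and $h_T(Z_T)$ is at most $\Theta(T)$. By It\^o's formula and isometry,
\[
(1-\Theta(T)^2)\Var_F(h)\leq\EE\big(h_T(Z_T)-h(Z_0)\big)^2\lesssim\sup_{0\leq t\leq T}\int\big(\Gamma(h_t)+|Ih_t|^2\big)F .
\]
Under (b), $\Var_F(h)$ obeys the same bound with $T=0$.

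The function $h_t$ is supported in $B(\phi_{-t}(y),Cr)$, and $|\nabla h_t|+|\nabla^2h_t|\lesssim1/r$. Therefore
\[
\Gamma(h_t)+|Ih_t|^2\lesssim r^{-\alpha}\,w_0\big((\cdot-\phi_{-t}(y))/r\big).
\]
Let $m(y)=F(B(y,r))$. For $\eps>0$, let $A$ be the supremum of $m(y)/(w_0(y/r)+\eps)$, which is finite. Since $w_0*w_0\lesssim w_0$, we have for every $y'$
\[
\int w_0\Big(\frac{x-y'}r\Big)F(x)\dd x\lesssim r^{-d}\int w_0\Big(\frac{x-y'}r\Big)m(x)\dd x\lesssim A\big(w_0(y'/r)+\eps\big).
\]
Outside a compact set depending on $r$, we have $F(B(y,2r))\leq\frac12$, and then $m(y)\leq2\Var_F(h)$. As $w_0(\phi_{-t}(y)/r)\simeq w_0(y/r)$, we obtain
\[
A\leq C_r+Cr^{-\alpha}A,
\]
where $C$ is independent of $r$ and both constants are independent of $\eps$. Taking $r$ large and $\eps\to0$ proves \eqref{e:avg}.

\step{4. The bound \eqref{e:avg} implies (e)} Let $T\geq1$ and use the splitting with $R_0=T^{1/\alpha}$, so that $T\|\kappa^c\|_{L^1}$ is a constant. For $|x|$ large, $\cA F(x)\geq cw_0(x)$ with $c$ independent of $T$.

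With probability at least $\frac12$, the process $Y$ driven by $L^0$ and started in $B(y,1)$ stays within a distance $C_T$ of $\phi_t(y)$ up to time $T$. Since $\nabla\divg E$ vanishes at infinity, \eqref{e:duh} with $f=F$ gives, for $|y|$ large,
\[
F\geq c'\,w_0(y)\int_0^TQ_t(y)\dd t\qquad\text{on }B(y,1),
\]
with $c'$ independent of $T$. Thus $\limsup_{|y|\to\infty}\int_0^TQ_t(y)\dd t\leq C_1$ for all $T$.

We conclude by Datko's argument \cite{Da}. Since $|\partial_tQ_t|\lesssim Q_t$, we have $\limsup_{|y|\to\infty}\sup_{t\leq T}Q_t(y)\leq C_2$ for all $T$. Integrating the identity $Q_T(y)=Q_t(y)Q_{T-t}(\phi_t(y))$ over $t\in[0,T]$ gives $\limsup Q_T\leq C_1C_2/T$. This is less than $1$ for large $T$.
\end{proof}

\section{Main inequalities for the kinetic equation}\label{s:ineq}

In Sections~\ref{s:ineq} to~\ref{s:neg} we assume \eqref{h:V}. We write
\[
\Lambda=-\cT+\nu(d+v\cdot\nabla_v)+I,\qquad\cT=v\cdot\nabla_x-E\cdot\nabla_v .
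\]
The transport operator $\cT$ annihilates all functions of $H$ and $\rho$. For $x\neq0$, we denote by $v_\perp$ the component of $v$ orthogonal to $x$, so that $\ell=|x||v_\perp|$. We will often use
\[
\rho\lesssim\wt x\lesssim H^{1/\gamma}.
\]
In this section, the constants depend on $V$ only through those in \eqref{h:V}.

\subsection{The fractional Laplacian of the weight}

We write $g\in\cS(m)$ if
\[
|g|+|\nabla_vg|+|\nabla_v^2g|+|v\cdot\nabla_vg|\lesssim m .
\]
Then $\cS(m_1)\cS(m_2)\subset\cS(m_1m_2)$. If $0<m\in\cS(m)$, then $m^a\in\cS(m^a)$ for all real $a$, and $m(x,v+u)\simeq m(x,v)$ for $|u|\leq1$.

Clearly $H\in\cS(H)$. The first two $v$-derivatives of $x\wedge v/\sqrt H$ are $O(|x|/\sqrt H)$, hence bounded. Moreover,
\begin{equation}\label{e:vrho}
0\leq v\cdot\nabla_v\rho^2=2\ell^2V/H^2\leq2\rho^2 .
\end{equation}
So $\rho\in\cS(\rho)$ and $w\in\cS(w)$. The large jumps produce the source term
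\[
S:=H^{-\frac{d+\alpha}2}\wt x^{-d-\beta}=w\,H^{1/\gamma}\rho^k\wt x^{-1-k},
\]
which is much larger than $w$ when $x$ is bounded and $v$ is large.

\begin{lem}\label{l:conv}
If $g\in\cS(w)$, then $|Ig|\lesssim w+S$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:conv}]
By Taylor's formula, it is enough to bound the integral of $w(x,v')|v-v'|^{-d-\alpha}$ over $|v-v'|\geq1$.

Consider first $|v-v'|\geq\sqrt H/2$. Since $k>d-1$, the integral of $\rho^{-k}$ over a shell $\{v':h\leq H(x,v')\leq2h\}$ is $\lesssim h^{d/2}\wt x^{1-d}$. Summing over dyadic $h\geq V(x)$ gives
\[
\int w(x,v')\dd v'\lesssim\wt x^{1-d}\,V^{-\frac\alpha2-\frac1\gamma}\simeq\wt x^{-d-\beta}.
\]
So this region contributes $O(S)$.

In the remaining region, $H(x,v')\simeq H$ and $\rho(x,v')\simeq1+|x||v'_\perp|/\sqrt H$. If $\rho\leq2$ or $|v'_\perp|\geq|v_\perp|/2$, then $w(x,v')\lesssim w(x,v)$ and the contribution is $O(w)$. Otherwise $d\geq2$, $|v_\perp-v'_\perp|\geq|v_\perp|/2$, and
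\[
|v_\perp|\simeq\rho\sqrt H/|x|\gtrsim\rho\wt x^{\gamma/2-1}\gtrsim\rho^{\gamma/2}.
\]
Integrating first in the direction of $x$ and then in $v'_\perp$, we bound this last part by a multiple of
\[
H^{-j}\,|v_\perp|^{1-d-\alpha}\big(\sqrt H/|x|\big)^{d-1}\simeq H^{-j}\rho^{1-d}|v_\perp|^{-\alpha}\lesssim w .\qedhere
\]
\end{proof}

\subsection{Averaging along fast orbits}

The next lemma says that $S$ is comparable to $w$ on average along an orbit of high energy. Replacing averages by correctors is a classical device, used for fast oscillators in \cite{HM1}. Our correctors are Morawetz multipliers, in the kinetic form of Lions and Perthame \cite{LP}, scaled by the impact parameter.

\begin{lem}\label{l:corr}
There are smooth functions $\chi_0,\chi_+,\chi_-\in\cS(H^{-\omega})$ such that
\begin{align}
\cT\chi_0&=\frac{\gamma+2}2\,\frac{|v|^2}H-\gamma+O(H^{-\omega_0}),\label{e:c0}\\
w\,\cT\chi_+&\geq cS-Cw,\label{e:cp}\\
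w\,\cT\chi_-&\leq CS\,\one_{|x|\leq5\rho}-cw+CwH^{-\omega},\label{e:cm}
\end{align}
with $c>0$, and $w\cT\chi_-$ is bounded.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:corr}]
Take $\chi_0=x\cdot v/H$. Then $\cT\chi_0=(|v|^2-x\cdot E)/H$, which gives \eqref{e:c0}.

Let $r=(\rho^2+|x|^2)^{1/2}$. Then $r\simeq\wt x$, $r\in\cS(r)$ and $\cT r^2=2x\cdot v$. For $\theta\geq0$, the function
\[
n_\theta=\rho^\theta r^{-1-\theta}\,x\cdot v
\]
belongs to $\cS(\sqrt H)$. Using $(x\cdot v)^2=r^2|v|^2-\rho^2|v|^2-\ell^2$, we find
\begin{equation}\label{e:mor}
\cT n_\theta=\frac{\rho^\theta}{r^{1+\theta}}\Big((1+\theta)\Pi-\theta|v|^2-x\cdot E\Big),\qquad
0\leq\Pi:=\frac{\rho^2|v|^2+\ell^2}{r^2}\leq\frac{3\rho^2H}{r^2}.
\end{equation}

Let $\chi_+=H^{1/\gamma-1}\big(n_0-n_k/(1+k)\big)$. Since $\rho\leq r$, the two terms containing $\Pi$ have a nonnegative sum. Using $|v|^2=2H-2V$ and $|x\cdot E|\lesssim V$, we get
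\[
\cT\chi_+\geq\frac{2k}{1+k}\,\frac{H^{1/\gamma}\rho^k}{r^{1+k}}-CH^{1/\gamma-1}\frac Vr .
\]
The last term is bounded, and \eqref{e:cp} follows.

Let $\chi_-=H^{1/\gamma-1}(n_0+n_1)-\delta\chi_0$. Since $\gamma>2$, we have $x\cdot E\geq2V-C$. So \eqref{e:mor} gives
\[
\cT(n_0+n_1)\leq\frac{9\rho^2H}{r^3}-\frac{2\rho H}{r^2}-\frac{2V}r+C\leq\frac{9H}\rho\one_{r\leq5\rho}-c_1VH^{-1/\gamma}+C .
\]
For $\delta>0$ small, $c_1V+\delta(|v|^2-x\cdot E)\geq2\delta H$. On the set $r\leq5\rho$, we have $wH^{1/\gamma}/\rho\simeq S$. This proves \eqref{e:cm}. Finally, $|\cT\chi_-|\lesssim H^{1/\gamma}\leq1/w$.
\end{proof}

\section{Exponential convergence for $\alpha\gamma>2(d-1)$}\label{s:pos}

\subsection{Upper bound on the steady state}

\begin{prop}\label{p:up}
If $\alpha\gamma>2(d-1)$, then $F\lesssim w$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:up}]
We first rescale, to make the transport fast and the noise small. For $N\geq1$, replace $(x,v)$ by $(Nx,N^{\gamma/2}v)$ and $V$ by $V_N(x)=1+N^{-\gamma}V(Nx)$. The potentials $V_N$ satisfy \eqref{h:V} uniformly in $N$. With $\Omega=N^{\gamma/2-1}$, the operator becomes
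\[
\Lambda=-\Omega\,\cT+\nu(d+v\cdot\nabla_v)+N^{-\beta}I,
\]
where $\cT$, $H$, $w$, $S$ and the correctors now refer to $V_N$. For fixed $N$, the new weight $w$ is comparable to the old one. So it suffices to work in the new variables.

By \eqref{e:vrho} and \eqref{e:c0},
\[
\nu(d+v\cdot\nabla_v)w\leq\nu\Big(d-j\frac{|v|^2}H\Big)w=\Big(-\mu_0-\frac{2\nu j}{\gamma+2}\cT\chi_0+O(H^{-\omega_0})\Big)w,
\]
where
\[
\mu_0=\nu\Big(\frac{2\gamma j}{\gamma+2}-d\Big)=\nu\,\frac{\alpha\gamma-2(d-1)}{\gamma+2}>0 .
\]
For $\delta\in(0,1)$, set
\[
W=w+\frac w\Omega\Big(\delta\chi_+-\frac{2\nu j}{\gamma+2}\chi_0\Big).
\]
In $\Lambda W$, the two terms containing $\cT\chi_0$ cancel. Lemma~\ref{l:conv} and \eqref{e:cp} give
\[
\Lambda W\leq\big(-\mu_0+C\delta+C\Omega^{-1}+CH^{-\omega_0}\big)w-c\,\delta S+CN^{-\beta}(w+S),
\]
with constants independent of $\delta$ and $N$. Choose $\delta$ small and then $N$ large. Then $W\simeq w$, and $\Lambda W\leq0$ outside a compact set. Proposition~\ref{p:barrier} concludes.
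\end{proof}

\subsection{Global gain of positivity}

\begin{prop}\label{p:low}
For all $\gamma>2$ and $\alpha\in(0,2)$, we have $P_3(z,\cdot)\gtrsim w$ uniformly in $z\in B_1$. In particular $F\gtrsim w$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:low}]
\step{1. Spreading of the source} Let $m$ be one of the bounded weights $w$, $w\rho$, $wH^{-\omega}$. The jump kernel of $\cB$ is supported in the unit ball, so $|\cB g+\cT g|\lesssim m$ for $g\in\cS(m)$. By \eqref{e:prop}, $e^{s\cB}m\simeq m$ for $s\in[0,1]$.

Fix a smooth function $\varphi$ on $[0,\infty)$ with $\one_{[0,1]}\leq\varphi\leq\one_{[0,2]}$. For $R\geq1$, let $g=\varphi(\rho/R)\,w\chi_-$. It belongs to $\cS(wH^{-\omega})$ uniformly in $R$. By \eqref{e:cm} and $\varphi(\rho/R)\geq1-\rho/R$,
\[
\cB g\geq cw-cw\rho/R-CS\one_{|x|\leq10R}-CwH^{-\omega}.
\]
Insert this into \eqref{e:dyn} with $t=1$, and use $|e^{\cB}g-g|\lesssim wH^{-\omega}$. We obtain
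\begin{equation}\label{e:spread}
\int_0^1e^{s\cB}\big(S\one_{|x|\leq10R}\big)\dd s\geq w\,\big(c-C\rho/R-CH^{-\omega}\big),
\end{equation}
with new constants $c,C>0$ independent of $R$.

\step{2. One large jump} Let $f_t=P_t(z,\cdot)$ with $z\in B_1$. By Lemma~\ref{l:loc}, $f_t\gtrsim1$ on any given compact set for $t\in[1,3]$. Fix $R\geq\max(1,4C/c)$. For these times,
\[
\cA f_t\gtrsim\wt v^{-d-\alpha}\one_{|x|\leq10R}\gtrsim S\one_{|x|\leq10R}.
\]
We use \eqref{e:duh} and \eqref{e:spread} when $H$ is large, and Lemma~\ref{l:loc} otherwise. This gives $f_t\gtrsim w\one_{\rho\leq2}$ for $t\in[2,3]$.

\step{3. A second large jump} Given $x$, consider the velocities $v'$ such that $|v'|\leq\sqrt{V(x)}$ and $|x\wedge v'|\leq\sqrt{V(x)}$. They form a set of measure $\gtrsim V^{d/2}\wt x^{1-d}$. On this set, $\rho(x,v')\leq2$, $w(x,v')\simeq V^{-j}$ and $\wt{v-v'}^2\lesssim H(x,v)$. Hence, for $t\in[2,3]$,
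\[
\cA f_t\gtrsim H^{-\frac{d+\alpha}2}\,V^{\frac d2-j}\wt x^{1-d}\simeq S .
\]
Now \eqref{e:duh} and \eqref{e:spread} with $R\to\infty$ give $f_3\gtrsim w$ when $H$ is large. Lemma~\ref{l:loc} covers bounded energies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kin}(i)]
By Propositions~\ref{p:up} and~\ref{p:low}, $F\simeq w$ and $P_3(z,\cdot)\gtrsim F$ for $z\in B_1$. Proposition~\ref{p:doeblin} gives \eqref{e:cv}.
\end{proof}

\section{Absence of a gap for $\alpha\gamma\leq2(d-1)$}\label{s:neg}

In this section $\alpha<\beta\leq d-1$, so $d\geq2$. We will construct functions violating \eqref{e:nec}. Pointwise upper bounds on $F$ are no longer available, and we must first exclude a strong concentration of the spatial density at the origin.

\subsection{Integrability of the spatial density}

\begin{prop}\label{p:int}
If $\beta\leq d-1$, then $\int|x|^{-\beta}F<\infty$.
\end{prop}

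The proof iterates two lemmas. The first says that the noise prevents small angular momenta. The second says that a particle passing close to the origin must have come in with a small impact parameter. Let $\mathcal C=\{1\leq|x|\leq2\}\times\R^d$, and for $\tau\geq0$ set
\[
K_\tau=\int_{\mathcal C}\big(\wt v/\ell\big)^\tau F .
\]

\begin{lem}\label{l:ang}
Let $0<\sigma<\sigma_*:=\min(\beta,d-1-\alpha)$. If $\int|x|^{-\sigma}F<\infty$, then $K_\tau<\infty$ for all $\tau\in[0,\sigma+\alpha)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:ang}]
Since $\sigma<\beta$, the interval $\big(\frac\sigma2+\frac\sigma\gamma,\frac{\sigma+\alpha}2\big)$ is not empty. For $a$ in this interval, let $\Psi=\ell^{-\sigma}\tH^a$. By \eqref{e:drift}, on $\{\ell\neq0\}$,
\begin{equation}\label{e:dPsi}
U\cdot\nabla\Psi=\big(\nu\sigma-a\mu+O(\tH^{-\omega_0})\big)\Psi,\qquad\nu\sigma-a\mu<0 .
\end{equation}

Fix $x$ and write $\Psi=|x|^{-\sigma}\psi m$, with $\psi=|v_\perp|^{-\sigma}$ and $m=\tH^a$. On functions of $v_\perp$, the operator $I$ acts as the fractional Laplacian of $\R^{d-1}$. Since $0<\sigma<d-1-\alpha$, the formula for Riesz kernels \cite[Chapter 1]{Lk} gives $I\psi=-c_0|v_\perp|^{-\alpha}\psi$ with $c_0>0$. It remains to estimate
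\[
I(\psi m)-mI\psi=\mathrm{p.v.}\int\psi(v+u)\big(m(v+u)-m(v)\big)\kappa_\alpha(u)\dd u .
\]
Let $R=\tH^{1/2}$, and note that $|v_\perp|\leq\sqrt2R$. By Taylor's formula and symmetry, the region $|u|\leq|v_\perp|/2$ contributes $O(\psi m|v_\perp|^{1-\alpha}/R)$.

On a shell $|u|\simeq t\geq|v_\perp|/2$, the average of $\psi(v+u)$ is $O(t^{-\sigma})$, because $\sigma<d-1$. There, $|m(v+u)-m(v)|$ is $O(m\,(t/R)^{\alpha/2})$ if $t\leq R$, and $O(m\,(t/R)^{2a})$ if $t\geq R$. Since $2a<\sigma+\alpha$, summing over dyadic $t$ gives
\[
|I(\psi m)-mI\psi|\lesssim\psi m\,|v_\perp|^{-\alpha/2}R^{-\alpha/2}.
\]
By Young's inequality, $I\Psi\leq\big(-\frac{c_0}2|v_\perp|^{-\alpha}+C\tH^{-\alpha/2}\big)\Psi$. Together with \eqref{e:dPsi}, this gives, for some compact set $K$,
\[
\Lambda^*\Psi\leq-\frac{c_0}2|v_\perp|^{-\alpha}\Psi+C\Psi\one_K\leq-\frac{c_0}4|v_\perp|^{-\alpha}\Psi+C'|x|^{-\sigma}.
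\]
In the last step, $C\Psi\one_K$ is absorbed when $|v_\perp|$ is small, and is $O(|x|^{-\sigma})$ otherwise.

Let $\Phi_N$ be smooth, concave and nondecreasing, equal to the identity on $[0,N]$ and constant on $[2N,\infty]$. Then $\Phi_N(\Psi)$ is smooth and bounded on $\R^{2d}$. By concavity, $\Lambda^*\Phi_N(\Psi)\leq\Phi_N'(\Psi)\Lambda^*\Psi$ on $\{\ell\neq0\}$, and $\Lambda^*\Phi_N(\Psi)\leq0$ on the null set $\{\ell=0\}$. Applying \eqref{e:stat} and letting $N\to\infty$, we get $\int|v_\perp|^{-\alpha}\Psi F<\infty$.

Since $2a$ can be arbitrarily close to $\sigma+\alpha$, this shows that
\[
\int_{\mathcal C}\big(\wt v/\ell\big)^{\sigma+\alpha}\wt v^{-\eps}F<\infty\qquad\text{for all }\eps>0 .
\]
H\"older's inequality and \eqref{e:mom} conclude.
\end{proof}

\begin{lem}\label{l:pass}
Let $0\leq\tau<d-1$. If $K_\tau<\infty$, then $F(\{|x|\leq\delta\})\lesssim\delta^{1+\tau}$ for $\delta\in(0,1)$.
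\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:pass}]
Let $\zeta(x)$ be smooth with $\one_{B_1}\leq\zeta\leq\one_{B_2}$. The force $\bar E=\zeta(\cdot/2)E$ is central, compactly supported, and equal to $E$ on $B_2$. We mark the corresponding objects with a bar. Let $y_t$ solve the noiseless equation $\ddot y=-\bar E(y)-\nu\dot y$, with the same initial data $(x,v)$ as $\bar X_t$. Fix $t_0\leq\frac14$, independent of $(x,v)$, such that
\[
t_0^2\operatorname{Lip}(\bar E)\leq\tfrac14,\qquad|\dot y_t-v|\leq\tfrac14\wt v\quad\text{for }t\leq t_0 .
\]

\step{1. Density of the position} We claim that the density $p_t$ of $\bar X_t$ satisfies, uniformly in $(x,v)$,
\begin{equation}\label{e:dens}
p_t(x')\lesssim|x'-y_t|^{-d}\quad(0<t\leq t_0),\qquad p_{t_0}\lesssim1 .
\end{equation}
With $N_s=\int_0^se_\nu(s-u)\dd L_u$, we have
\[
\bar X_s-y_s=N_s-\int_0^se_\nu(s-u)\big(\bar E(\bar X_u)-\bar E(y_u)\big)\dd u .
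\]
Suppose that the path $N$ is changed by $\Delta N$. By the choice of $t_0$, the resulting change of $\bar X$ satisfies $\int_0^t|\Delta\bar X|\leq2\int_0^t|\Delta N|$, and hence
\begin{equation}\label{e:lip}
|\Delta\bar X_t-\Delta N_t|\leq\frac1{2t}\int_0^t|\Delta N_s|\dd s .
\end{equation}

Write $L$ as a Brownian motion time-changed by an independent $\frac\alpha2$-stable subordinator $\Sigma$, and condition on $\Sigma$. Then $N$ is a centered Gaussian process with independent, identically distributed coordinates. Their variance $\varsigma_s^2=\int_0^se_\nu(s-u)^2\dd\Sigma_u$ is nondecreasing in $s$. By Gaussian regression, $N_s=\tilde N_s+b_sN_t$ for $s\leq t$, where $\tilde N$ is independent of $N_t$, $\tilde N_t=0$ and $|b_s|\leq1$. The variable $G=t^{-1}\int_0^t|\tilde N_s|\dd s$ satisfies $\EE[G^d\,|\,\Sigma]\lesssim\varsigma_t^d$.

Condition also on $\tilde N$. By \eqref{e:lip}, $\bar X_t-y_t=N_t+\Xi(N_t)$, where $\Xi$ is $\frac12$-Lipschitz and $|\Xi(0)|\leq G$. Let $n$ solve $x'-y_t=n+\Xi(n)$. The conditional density at $x'$ is at most $C\varsigma_t^{-d}\exp(-|n|^2/2\varsigma_t^2)$, and $|x'-y_t|\leq2|n|+G$. So this density, multiplied by $|x'-y_t|^d$, is at most $C(1+G^d/\varsigma_t^d)$. Taking expectations gives the first bound in \eqref{e:dens}. The second follows from $\EE\varsigma_{t_0}^{-d}\lesssim\EE\Sigma_{t_0/2}^{-d/2}<\infty$.

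\step{2. One passage near the origin} Fix $\theta\in(1+\tau,d)$. Let $g(x)=\wt{x/\delta}^{-\theta}$ and $\Upsilon=\int_0^{t_0}\bar P_tg\dd t$. Using \eqref{e:dens}, and treating separately the region $|x'|\leq|y_t|/2$, we get
\[
\bar P_tg\lesssim\wt{y_t/\delta}^{-\theta},\qquad\bar P_{t_0}g\lesssim\delta^\theta .
\]
Let $(x,v)\in\mathcal C$. If $|v|\leq1$, then $|y_t|\geq\frac12$ and $\Upsilon\lesssim\delta^\theta$. If $|v|\geq1$, then $y_t\cdot v/|v|$ increases with speed at least $|v|/2$. Moreover $|y_t\wedge\dot y_t|=e^{-\nu t}\ell$, so $|y_t|\gtrsim b:=\ell/\wt v$. Therefore
\[
|v|\Upsilon\lesssim\int_\R\Big(1+\frac{|s|+b}\delta\Big)^{-\theta}\dd s\lesssim\delta\Big(1+\frac b\delta\Big)^{1-\theta}\leq\delta^{1+\tau}b^{-\tau}.
\]
Since $b\lesssim1$ on $\mathcal C$, the final bound holds in both cases.

\step{3. Conclusion} The function $\Upsilon$ is bounded and $C^2$, and $\bar\Lambda^*\Upsilon=\bar P_{t_0}g-g$. Since $I$ does not act on $x$, and $\bar E=E$ on the support of $\zeta$,
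\[
\Lambda^*(\zeta\Upsilon)=\zeta(\bar P_{t_0}g-g)+\Upsilon\,v\cdot\nabla\zeta\leq C\delta^{1+\tau}\big(1+b^{-\tau}\one_{\mathcal C}\big)-\zeta g .
\]
By \eqref{e:stat}, $\int\zeta gF\lesssim\delta^{1+\tau}(1+K_\tau)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:int}]
We have $K_0\leq1$. Let $\tau^*$ be the supremum of those $\tau\in[0,d-1)$ for which $K_\tau<\infty$. By Lemma~\ref{l:pass}, $\int|x|^{-\sigma}F<\infty$ for $0<\sigma<1+\tau^*$. Lemma~\ref{l:ang} then gives $\tau^*\geq\min(1+\tau^*,\sigma_*)+\alpha$. This forces
\[
\tau^*\geq\sigma_*+\alpha=\min(\beta+\alpha,d-1)\geq\beta .
\]
In particular $\beta<1+\tau^*$.
\end{proof}

\subsection{Almost invariant functions}

Let $\varphi$ be the cutoff of Proposition~\ref{p:low}. For $R\geq1$, set
\[
\eta=\log(\tH/R),\qquad J=R^{1/\gamma}\,\ell\,\tH^{-\frac12-\frac1\gamma}.
\]
By \eqref{e:drift}, at high energy $\eta$ decreases at an almost constant speed and $J$ is almost conserved. The flux through the level $\eta=y$ in the tube $J\lesssim1$ is described by the nonincreasing function
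\[
M(y)=\int_{\R^{2d}}\int_{|u|^2>2e^y}\varphi\Big(|x\wedge u|\,\big(|u|^2/2\big)^{-\frac12-\frac1\gamma}\Big)^2\kappa_\alpha(u)\dd u\ F(z)\dd z\in(0,\infty).
\]

\begin{lem}\label{l:lim}
Let $\psi\in C_c^\infty(\R)$ and $h_R=\psi(\eta)\varphi(J)$. Then $h_R$ and $\Lambda^*h_R$ are bounded, and as $R\to\infty$,
\[
R^{\alpha/2}\Var_F(h_R)\to\frac1\mu\int_\R\psi^2M,\qquad R^{\alpha/2}\int|\Lambda^*h_R|^2F\to\mu\int_\R(\psi')^2M .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:lim}]
Let $G$ be smooth, zero near $-\infty$ and constant near $+\infty$. Let $g_R=G(\eta)\varphi(J)^i$ with $i\in\{1,2\}$. This smooth function is supported in $\{\tH\geq4cR\}$ for some $c>0$. Let $O_R=\{\tH\geq cR\}$. By \eqref{e:mom},
\begin{equation}\label{e:tail}
F(O_R)\lesssim R^{-a}\qquad\text{for all }a<\alpha/2 .
\end{equation}
By \eqref{e:drift},
\begin{equation}\label{e:Ug}
U\cdot\nabla g_R=-\mu\,G'(\eta)\varphi(J)^i+O(R^{-\omega_0})\one_{O_R}.
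\end{equation}

On $O_R$, the first and second $v$-derivatives of $\eta$ and of $R^{1/\gamma}\tH^{-1/2-1/\gamma}\,x\wedge v$ are $O(R^{-\omega})$ and $O(R^{-2\omega})$ respectively. So $|\nabla_v^2g_R|\lesssim R^{-2\omega}$ everywhere. From a point outside $O_R$, a jump of size $\gtrsim\sqrt R$ is needed to reach the support of $g_R$. Hence
\begin{equation}\label{e:Ig}
|Ig_R|\lesssim R^{-\alpha\omega}\one_{O_R}+R^{-\alpha/2}.
\end{equation}

For fixed $(x,v)$ and large $R$, we have $R^{\alpha/2}Ig_R=\int g_R(x,v+\sqrt R\,u)\kappa_\alpha(u)\dd u$. This converges to
\[
\int G\big(\log(|u|^2/2)\big)\,\varphi\Big(|x\wedge u|\,\big(|u|^2/2\big)^{-\frac12-\frac1\gamma}\Big)^i\kappa_\alpha(u)\dd u .
\]
Take $i=2$ and use $\int(\Lambda^*g_R)F=0$. By \eqref{e:tail}, the error term in \eqref{e:Ug} and the integral of $Ig_R$ over $O_R$ contribute $o(R^{-\alpha/2})$. Dominated convergence outside $O_R$ gives
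\begin{equation}\label{e:flux}
\mu R^{\alpha/2}\int G'(\eta)\varphi(J)^2F\longrightarrow\int_\R G'M .
\end{equation}

Now take $i=1$ and $G=\psi$. By \eqref{e:tail}, \eqref{e:Ug} and \eqref{e:Ig},
\[
\Big(\int h_RF\Big)^2+\int\big|\Lambda^*h_R+\mu\,\psi'(\eta)\varphi(J)\big|^2F=o(R^{-\alpha/2}).
\]
The lemma follows from \eqref{e:flux}, applied with $G'=\psi^2$ and with $G'=(\psi')^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kin}(ii)]
Suppose that there is a gap. By \eqref{e:nec} and Lemma~\ref{l:lim},
\begin{equation}\label{e:hardy}
\int_\R\psi^2M\lesssim\int_\R(\psi')^2M\qquad\text{for all }\psi\in C_c^\infty(\R).
\end{equation}
The integrand in the definition of $M$ vanishes unless the sine of the angle between $x$ and $u$ is $O(|u|^{2/\gamma}/|x|)$. Since $\beta\leq d-1$, the measure of these directions is at most a multiple of
\[
\min\big(1,|u|^{2/\gamma}/|x|\big)^{d-1}\leq|u|^\alpha|x|^{-\beta}.
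\]
Using this for $|u|\leq1$, together with Proposition~\ref{p:int}, we get $M(-n)\lesssim n$ for $n\geq1$.

Take $\psi=\psi_0(\cdot/n)$ in \eqref{e:hardy}, where $\psi_0\neq0$ is supported in $[-2,-1]$. Since $M$ is nonincreasing,
\[
M(0)\leq M(-n)\lesssim n^{-2}M(-2n)\lesssim n^{-1}.
\]
For large $n$ this contradicts $M(0)>0$. So $\Theta\equiv1$.

Finally, $F\gtrsim w$ by Proposition~\ref{p:low}. If $F/w$ were bounded, that proposition and Proposition~\ref{p:doeblin} would give a gap.
\end{proof}

\section{The harmonic potential}\label{s:harm}

Let $a$ solve $a''+\nu a'+a=0$ with $a(0)=0$ and $a'(0)=1$. The steady state $F$ is the law of $\big(\int_0^\infty a\dd L,\int_0^\infty a'\dd L\big)$. It is a symmetric $\alpha$-stable law on $\R^{2d}$. Its L\'evy measure $\mathfrak m$ is the image of $\kappa_\alpha(u)\dd t\dd u$ under the map
\[
\Xi(t,u)=\big(a(t)u,\,a'(t)u\big),\qquad t>0,\ u\neq0 .
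\]

\begin{proof}[Proof of Theorem~\ref{t:harm}]
\step{1. The case $\nu<2$} We use a maximal correlation argument in the spirit of \cite{DKS}. If $T$ is a multiple of $2\pi(1-\nu^2/4)^{-1/2}$, the noiseless flow at time $T$ is the multiplication by $\theta=e^{-\nu T/2}$. Choose such a $T$ with $\theta^\alpha\leq\frac12$.

For the stationary process, $Z_T=\xi_1+N$, where $\xi_1=\theta Z_0$ and $N$ are independent. Their characteristic functions are the powers $\theta^\alpha$ and $1-\theta^\alpha$ of that of $F$. So, in law, $N=\xi_2+\xi_3$, where the three $\xi_i$ are independent and $\xi_2$ is a copy of $\xi_1$.

Let $h\in L^2(F)$ have mean zero. The conditional expectations of $h(\xi_1+\xi_2+\xi_3)$ given $\xi_1$ and given $\xi_2$ are its projections onto two orthogonal subspaces. Both have norm $\|P_Th\|_{L^2(F)}$. Bessel's inequality gives $\Theta(T)^2\leq\frac12$.

\step{2. The case $\nu\geq2$} By \cite[Corollary 8.9]{Sa} and scaling, $R^\alpha\int g(z/R)F(z)\dd z$ converges to $\int g\dd\mathfrak m$ for all $g\in C_c(\R^{2d}\setminus\{0\})$. For $h\in C_c^\infty(\R^{2d}\setminus\{0\})$, we have
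\[
\Lambda^*\big[h(\cdot/R)\big]=(U\cdot\nabla h)(\cdot/R)+O(R^{-\alpha}).
\]
So a gap would imply, by \eqref{e:nec}, that $\int h^2\dd\mathfrak m\lesssim\int|U\cdot\nabla h|^2\dd\mathfrak m$.

Since $\nu\geq2$, we have $a>0$ and $(a'/a)'=-e^{-\nu t}/a^2<0$ on $(0,\infty)$. So $(t,u)$ is recovered smoothly from $(x,v)=\Xi(t,u)$ by the relations $(a'/a)(t)=x\cdot v/|x|^2$ and $u=x/a(t)$. Given $\psi\in C_c^\infty(0,\infty)$ and a nonzero $\chi\in C_c^\infty(\R^d\setminus\{0\})$, these relations and a cutoff define a function $h$ as above with $h\circ\Xi=\psi(t)\chi(u)$.

The curves $t\mapsto\Xi(t,u)$ are trajectories of $U$, so $(U\cdot\nabla h)\circ\Xi=\psi'(t)\chi(u)$. We would obtain $\int_0^\infty\psi^2\lesssim\int_0^\infty(\psi')^2$ for all such $\psi$, which fails by dilation.
\end{proof}

\end{document}
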